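\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\ind}{\!\uparrow}

\title[Vertices of Specht modules]{Vertices of Specht modules and the
coefficient of a tabloid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of Wildon's theorem that an indecomposable
Specht module has a vertex containing a Sylow $p$-subgroup of the group
permuting the columns of equal length in a tableau. The proof reads off
the coefficient of one tabloid and counts orbits modulo~$p$. It uses only
the definitions of a vertex and of a Specht module. A small addition
gives Giannelli's improvement of the theorem.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

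In this paper we prove the main theorem of M.~Wildon's paper
\cite{Wildon} directly from the definitions. We then show that the same
method gives the stronger bound of E.~Giannelli \cite{Giannelli}.

Throughout, $F$ is a field of prime characteristic $p$, and modules are
finite-dimensional right modules. Let $G$ be a finite group. Following
J.~A.~Green \cite{Green}, a \emph{vertex} of an indecomposable
$FG$-module $M$ is a subgroup $Q$ of $G$, minimal subject to $M$ being a
direct summand of $N\ind_Q^G$ for some $FQ$-module $N$. It is immediate
that a conjugate of a vertex is again a vertex. The definitions we need
for the symmetric group $S_n$ are collected in \S 3.

\begin{theorem}[{Wildon \cite[Theorem~1.1]{Wildon}}]\label{thm:main}
Let $t$ be a tableau whose shape $\lambda$ is a partition of $n$. Let
$H(t)$ be the group of all permutations in $S_n$ that fix each row of $t$
setwise and send each column of $t$ onto a column of $t$, necessarily of
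the same length. If the Specht module $S^\lambda$ over $F$ is
indecomposable, then some vertex of $S^\lambda$ contains a Sylow
$p$-subgroup of $H(t)$.
\end{theorem}

For instance, when $\lambda = (4,2)$ and
\[ t = \begin{array}{cccc} 1 & 2 & 3 & 4 \\ 5 & 6 & & \end{array} \]
the group $H(t)$ is generated by $(1,2)(5,6)$ and $(3,4)$.

We know of two earlier proofs. Wildon shows that the polytabloid $e_t$
has non-zero image under the Brauer homomorphism, and then applies a
result of M.~Brou\'e \cite[(1.3)]{Broue}. To do this he follows the
coefficient of $e_t$ when relative traces are expanded in the standard
basis of $S^\lambda$. This requires the Standard Basis Theorem, the
dominance order, and a straightening rule proved for the purpose
\cite[Proposition~4.1]{Wildon}. Giannelli's proof in \cite{Giannelli}
uses the same tools, and extends the argument to groups that also permute
rows.

Our proof needs none of these tools. We keep Wildon's vector $e_t$, and
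his observation that $H(t)$ fixes it \cite[Lemma~5.1]{Wildon}. But we
expand in the basis of tabloids of the ambient permutation module, where
the coefficient of the tabloid $\mathbf{t}$ is visibly invariant under
$H(t)$. This linear form takes the value $1$ on $e_t$, so $e_t$ spans a
trivial direct summand of the restriction of $S^\lambda$ to $H(t)$. The
theorem follows at once. The form itself is classical: it is the pairing
with $\mathbf{t}$ under the bilinear form of \cite[Chapter~4]{James}. For
hook partitions, a related passage from standard basis coefficients to
coefficients in an ambient module appears in the Rewriting Lemma of
Giannelli, Lim and Wildon \cite[\S 5]{GLW}. What we contribute is the use
of the invariance of this form in place of straightening.

In \S 2 we prove the one general fact that we need. The proof of
Theorem~\ref{thm:main} is completed in \S 4. We end in \S 5 with
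Giannelli's improvement, which is not used in that proof.

\section{Invariant vectors and invariant forms}

The following lemma is well known: it says that a $p$-subgroup lies in a
vertex whenever the restriction to it has a trivial summand. It can be
deduced from Mackey's formula, or from \cite[(1.3)]{Broue}, but the usual
count of fixed points proves it directly.

\begin{lemma}\label{lemma:count}
Let $M$ be an indecomposable $FG$-module and let $P$ be a $p$-subgroup of
$G$. Suppose that $v \in M$ and the linear map $\phi : M \rightarrow F$
satisfy
\[ vh = v, \qquad \phi(xh) = \phi(x), \qquad \phi(v) \neq 0 \]
for all $h \in P$ and $x \in M$. Then $P$ is contained in a vertex of $M$.
\end{lemma}

\begin{proof}
Take a vertex $Q$ of $M$, and write $N\ind_Q^G = M \oplus M'$ as
$FG$-modules. Extend $\phi$ by zero on $M'$; it remains $P$-invariant. As
a vector space, $N\ind_Q^G$ is the direct sum of the subspaces
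$N \otimes g$, one for each coset $\omega = Qg$, and $G$ permutes these
subspaces as it permutes the cosets. Let $v = \sum_\omega v_\omega$ be the
corresponding decomposition of $v$. For $h \in P$, comparing components
in $vh = v$ gives $v_\omega h = v_{\omega h}$, and so
$\phi(v_{\omega h}) = \phi(v_\omega)$. The terms of
\[ \phi(v) = \sum_\omega \phi(v_\omega) \]
are therefore constant on the orbits of $P$. An orbit with more than one
element has size divisible by $p$, and so contributes $0$. Since
$\phi(v) \neq 0$, some coset $Qg$ is fixed by $P$. Thus $P$ lies in the
vertex $g^{-1}Qg$.
\end{proof}

\section{Background on Specht modules}

We use the construction in \cite[Chapters~3 and~4]{James}. A
\emph{$\lambda$-tableau} $t$ is a bijective filling of the Young diagram
of $\lambda$ with $1, \ldots, n$, and $S_n$ acts on tableaux through their
entries. Let $R(t)$ and $C(t)$ be the groups fixing setwise each row,
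respectively each column, of $t$. The \emph{tabloid} $\mathbf{t}$ is the
sequence of the rows of $t$, each regarded as a set; its stabiliser is
$R(t)$. The tabloids of shape $\lambda$ are permuted transitively by
$S_n$, and form a basis of the permutation module $M^\lambda$. The
\emph{Specht module} $S^\lambda$ is the $FS_n$-submodule of $M^\lambda$
generated by the \emph{polytabloid}
\[ e_t = \sum_{g \in C(t)} \sgn(g)\, \mathbf{t}g . \]
It does not depend on the choice of $t$, since $e_t g = e_{tg}$ for all
$g \in S_n$.

\section{Proof of the main theorem}

For $x \in S^\lambda$, let $\phi(x)$ be the coefficient of the tabloid
$\mathbf{t}$ in $x$. Let $h \in H(t)$. Since $h$ permutes the tabloids and
fixes $\mathbf{t}$, we have
\[ \phi(xh) = \phi(x). \]
Since $h$ also permutes the columns of $t$, it normalises $C(t)$, and so
\[ e_t h = \sum_{g \in C(t)} \sgn(g)\, \mathbf{t}h\,(h^{-1}gh)
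         = \sum_{g \in C(t)} \sgn(h^{-1}gh)\, \mathbf{t}\,(h^{-1}gh)
         = e_t . \]
Finally, every non-identity element of $C(t)$ moves some entry of $t$ to a
different row, so
\[ \phi(e_t) = 1. \]
Now apply Lemma~\ref{lemma:count}, with $v = e_t$ and $P$ a Sylow
$p$-subgroup of $H(t)$. This proves Theorem~\ref{thm:main}.\hfill$\Box$

\subsection{Comparison with the original proof}

If $t$ is the most dominant standard tableau then, by
\cite[Lemma~8.3]{James}, $\mathbf{t}$ occurs in no standard polytabloid
except $e_t$. In this case $\phi(x)$ is also the coefficient of $e_t$ when
$x$ is written in the standard basis, which is the quantity studied in
\cite[\S 5]{Wildon}. The straightening rule was needed there because the
standard basis conceals the invariance of $\phi$.

The applications in \cite[\S 7]{Wildon} use one further statement
\cite[Lemma~5.2]{Wildon}: for every $p$-subgroup $Q$ of $H(t)$, the
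polytabloid $e_t$ is not a sum of relative traces from proper subgroups of
$Q$. This too is now immediate. If $R < Q$ and $x \in S^\lambda$ is fixed
by $R$, then the trace $\Tr_R^Q(x)$ is a sum of $|Q:R|$ translates of $x$
by elements of $Q$. Hence
\[ \phi\bigl(\Tr_R^Q(x)\bigr) = |Q:R|\,\phi(x) = 0, \]
whereas $\phi(e_t) = 1$.

\section{Permuting rows of equal length}

Let $K(t)$ be the subgroup of $C(t)$ whose elements send each row of $t$
onto a row of $t$. An element of $H(t)$ moves the entry in position
$(i,j)$ to position $(i,j\sigma)$, for some permutation $\sigma$ of the
columns. Similarly, an element of $K(t)$ moves it to $(i\tau,j)$, for some
permutation $\tau$ of the rows. The two groups therefore commute and meet
trivially. Set $L(t) = H(t) \times K(t)$.

The bound on vertices in the next theorem should be credited to
Giannelli. The preprint version of \cite{Giannelli} proves it for a family
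of subgroups of $L(t)$, and to our recollection the published version
treats $L(t)$ itself.

\begin{theorem}\label{thm:rows}
The span of $e_t$ is a direct summand of the restriction of $S^\lambda$ to
$L(t)$. If $S^\lambda$ is indecomposable, then some vertex of $S^\lambda$
contains a Sylow $p$-subgroup of $L(t)$.
\end{theorem}

\begin{proof}
Let $k \in K(t)$. Since $k \in C(t)$, we have $e_t k = \sgn(k) e_t$. Since
$k$ normalises $R(t)$, the rule $\mathbf{t}g \mapsto \mathbf{t}kg$, for
$g \in S_n$, is a well-defined permutation of the tabloids. It extends to
an $FS_n$-automorphism $\theta$ of $M^\lambda$, and
\[ \theta(e_t) = \sum_{g \in C(t)} \sgn(g)\, \mathbf{t}kg
               = \sgn(k)\, e_t . \]
As $e_t$ generates $S^\lambda$, it follows that $\theta(x) = \sgn(k)x$ for
all $x \in S^\lambda$. Both $\phi(xk)$ and $\phi(\theta(x))$ are equal to
the coefficient of $\mathbf{t}k^{-1}$ in $x$. Hence
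$\phi(xk) = \sgn(k)\phi(x)$.

Define a homomorphism $\chi : L(t) \rightarrow F^\times$ by
$\chi(hk) = \sgn(k)$ for $h \in H(t)$ and $k \in K(t)$. Together with
\S 4, the previous paragraph shows that
\[ e_t y = \chi(y) e_t, \qquad \phi(xy) = \chi(y)\phi(x), \qquad
   \phi(e_t) = 1 \]
for all $y \in L(t)$ and $x \in S^\lambda$. Thus
$S^\lambda = Fe_t \oplus \ker\phi$ as modules for $L(t)$. The group
$F^\times$ has no element of order $p$, so $\chi$ is trivial on a Sylow
$p$-subgroup of $L(t)$. The second assertion now follows from
Lemma~\ref{lemma:count}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Broue}
{\sc Brou\'e, M.}
\newblock On Scott modules and $p$-permutation modules: an approach
through the Brauer homomorphism.
\newblock {\em Proc. Amer. Math. Soc. 93} (1985), 401--408.

\bibitem{Giannelli}
{\sc Giannelli, E.}
\newblock A lower bound on the vertices of Specht modules for symmetric
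groups.
\newblock {\em Arch. Math. (Basel) 103} (2014), 1--9.
\newblock Preprint version: arXiv:1403.1242.

\bibitem{GLW}
{\sc Giannelli, E., Lim, K.~J., and Wildon, M.}
\newblock Sylow subgroups of symmetric and alternating groups and the
vertex of $S^{(kp-p,1^p)}$ in characteristic $p$.
\newblock arXiv:1411.3502.

\bibitem{Green}
{\sc Green, J.~A.}
\newblock On the indecomposable representations of a finite group.
\newblock {\em Math. Zeitschrift 70} (1958/59), 430--445.

\bibitem{James}
{\sc James, G.~D.}
\newblock {\em The representation theory of the symmetric groups},
vol.~682 of {\em Lecture Notes in Mathematics}.
\newblock Springer, Berlin, 1978.

\bibitem{Wildon}
{\sc Wildon, M.}
\newblock Vertices of Specht modules and blocks of the symmetric group.
\newblock {\em J. Algebra 323} (2010), 2243--2256. arXiv:0907.0811.

\end{thebibliography}

\end{document}
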